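\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist{noitemsep,topsep=2pt}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbf{R}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sd}{\Sigma_{\delta\delta}}
\newcommand{\Lsc}{L^{\mathrm{score}}}
\newcommand{\Lsi}{L^{\mathrm{signal}}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{Scoring Strategic Agents without Linearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

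\begin{document}
\maketitle

\begin{abstract}
In the model of \cite{Ball}, an intermediary aggregates a sender's manipulable
features into a score. Ball shows that the best linear score beats the linear
full-disclosure equilibrium unless a symmetry condition holds. I allow
arbitrary scoring rules, and the exception disappears. At every stake and with
any number of features, scoring beats the linear equilibrium if and only if
that equilibrium loses information. In that case the best linear score is
itself Pareto dominated. For regular type distributions, I determine exactly
when scoring can approximate full information. Finally, I allow arbitrary
equilibria under full disclosure. Ball's comparison is then false in general.
For a class of full-rank distributions it survives at low stakes, where I
compute both optimal losses to fourth order.
\end{abstract}

\section{Introduction}

A lender who relies on a credit score sees less than the scorer does. This can
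work to the lender's advantage. If he saw the underlying data, he could not
refrain from using it, and borrowers would manipulate it accordingly.
\cite{Ball} formalizes this idea. A sender distorts several features at
privately known costs, an intermediary turns the features into a score, and a
receiver uses the score to estimate the sender's quality. Ball's central
comparison (his Theorem~2) says that scoring is strictly more accurate than
full disclosure, or \emph{signaling}, exactly when the features are
asymmetric in a particular sense.

That theorem compares linear scores with linear equilibria, and it restricts
the covariances of the sender's type. The intermediary in the model, however,
can commit to any rule. What can she achieve with this freedom, and is she
still needed once signaling is also allowed to be nonlinear?

First, I drop linearity on the side of scoring. Unless the linear equilibrium
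is fully informative, some score strictly improves on it, and some score
strictly improves on the best linear score
(Theorem~\ref{thm:improve}). This covers symmetric features and a single
feature, where linear scoring gains nothing. The improvement bends the score
slightly and adds noise, and every type of sender prefers it too. For
equilibria that put weight on every feature, the comparison with signaling
needs neither of Ball's two substantive covariance assumptions
(Proposition~\ref{prop:general}).

Second, I ask how large the gain can be. Linear scoring raises the explained
variance of quality by a factor of at most $27/(24\sqrt3-16)\approx1.056$, and
this constant is sharp (Proposition~\ref{prop:ratio}). Nonlinear scoring can
remove essentially the entire loss from manipulation. For regular
distributions, Theorem~\ref{thm:full} gives a necessary and sufficient
condition for this, in terms of the range of the covariance matrix of
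distortion ability. The condition does not depend on the sender's stake.

Third, I drop linearity on both sides. One would like Ball's theorem to remain
true as stated. It does not: if one ability governs two or more features, then
signaling alone approximates full information, however asymmetric the features
are. In the other direction, Theorem~\ref{thm:low} proves that, for a class of
full-rank distributions and low stakes, asymmetry makes Ball's linear score
strictly more accurate than \emph{every} signaling equilibrium. There the
linear score is also optimal among all rules, up to an error of smaller order
than its advantage over signaling.

Section~\ref{sec:model} recalls the model. Sections~\ref{sec:improve},
\ref{sec:full}, and~\ref{sec:low} contain the three theorems, and
Section~\ref{sec:conclusion} says what remains open. All proofs are in
Appendix~\ref{sec:proofs}.

\subsection{Related literature}

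The closest work is \cite{Ball}.\footnote{Numbered references to that paper
follow the version dated 15 May 2024.} Beyond linear rules, it contains two
results. With one feature and sufficiently heterogeneous ability, an
equilibrium with two distant feature values outperforms all linear rules. And
if the covariance of ability has full rank, no signaling equilibrium is exactly
fully informative. My Theorem~\ref{thm:full} borrows from the first result the
device of demanding large distortions and punishing everything else. For
regular distributions, it strengthens the second to a positive lower bound on
the loss that is uniform over all scoring rules.

The single-feature model is studied by \cite{FV} and \cite{FK19,FK22}. The last
of these papers characterizes the best linear rule under commitment and leaves
nonlinear models for future work. Nonlinear rules have been derived under other
manipulation technologies. \cite{PRS} design tests for a binary decision when
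the input can be falsified. \cite{Lam} shows that a committed principal should
cap a manipulable signal when agents are either honest or able to manipulate
for free.

My main tool for constructing obedient scores, Lemma~\ref{lem:noise}, is a
variant of Proposition~1 of \cite{SS}. They implement any expected rating that
is a comonotone mean-preserving contraction of market value. I use a tail
condition that does not require comonotonicity, and I follow them in passing
from the finite case to the general case by compactness. The perturbation in
Theorem~\ref{thm:improve} adapts the move toward least-cost separation in
\cite{Riley}. The use of wasteful cost to support communication in
Theorem~\ref{thm:full} is in the spirit of \cite{ASB}.

\section{The scoring model}\label{sec:model}

\subsection{Setting}

The model is that of \cite{Ball}. A sender has quality $\theta$ and $k\ge1$
features. Her private type consists of intrinsic levels $\eta\in\R^k$ and
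distortion abilities $\delta\in\R^k_+$. She chooses a distortion $d$, producing
the feature vector $x=\eta+d$. If the receiver takes decision $y\in\R$, payoffs
are
\[
 u_S=y-\sum_{j=1}^k\frac{d_j^2}{2\alpha\delta_j},\qquad u_R=-(y-\theta)^2 .
\]
A feature with $\delta_j=0$ cannot be distorted. The \emph{stake} $\alpha>0$
can be absorbed into $\delta$, so I set $\alpha=1$ unless it is mentioned.

A scoring rule is any measurable map from feature vectors to random scores. The
receiver sees only the score, and the solution concept is Bayes--Nash
equilibrium. Signaling is the case in which the score is $x$ itself.

The vector $(\theta,\eta,\delta)$ is elliptically distributed with finite
second moments. Its covariance blocks are $\Sigma_{\eta\theta}$, $\Sd$, and so
on; I write $\Omega=\Sigma_{\eta\eta}$ and $\mu_\delta=\E\delta$. To avoid a
trivial case, let $\Sd\ne0$. Since $\delta\ge0$, the support is then bounded.
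Ball's covariance assumptions are as follows.
\begin{enumerate}[label=A\arabic*.]
\item $\Sigma_{\eta\theta}\neq0$.
\item $\Omega-\Sigma_{\eta\delta}\Sd^\dagger\Sigma_{\delta\eta}$ is nonsingular,
 where $\dagger$ denotes the pseudoinverse.
\item No entry of $\Sd$ is negative.
\item $\delta$ is uncorrelated with $\theta$ and with $\eta$.
\end{enumerate}
I maintain A1 and A2 throughout, and invoke A3 and A4 only where stated.

Replacing $\theta$ with $\E[\theta\mid\eta,\delta]$ shifts the receiver's
expected payoff by a constant. I make this replacement and normalize
$\E\theta=0$ and $\E\eta=0$. Under A4, we then have $\theta=\beta^T\eta$, where
$\beta=\Omega^{-1}\Sigma_{\eta\theta}$.

In an equilibrium, let $X$ be the feature vector, $S$ the decision, and
$Y=\E[S\mid X]$. The \emph{loss} is $\E(S-\theta)^2$, and the equilibrium is
\emph{fully informative} if the loss is zero. Taking scores to be recommended
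decisions, the receiver's optimality condition is \emph{obedience},
$\E[\theta\mid S]=S$. Obedience and Jensen's inequality give
\begin{equation}\label{eq:loss}
 \E(S-\theta)^2=\E[\theta(\theta-Y)]\ \ge\ \E(Y-\theta)^2 .
\end{equation}
Let $\Lsc$ be the infimum of the loss over all scoring rules and their
equilibria. Let $\Lsi$ be the infimum over all signaling equilibria, pure or
mixed.

\subsection{The linear benchmark}

Call a rule or an equilibrium \emph{linear} if the expected decision at every
$x$ is $b_0+b^Tx$. The sender then chooses $d=b\circ\delta$, the componentwise
product. Let $\Lsc_\lin$ and $\Lsi_\lin$ be the infimal losses under this
restriction. Define
\[
 Q(b)=(b\circ b)^T\Sd(b\circ b),\qquad v=\diag(\beta)\Sd(\beta\circ\beta).
\]
Under A4, the vector $b$ gives a linear signaling equilibrium if and only if
\begin{equation}\label{eq:signal}
 \Omega(\beta-b)=\diag(b)\Sd(b\circ b).
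\end{equation}
It gives a deterministic obedient linear score if and only if
\begin{equation}\label{eq:obey}
 b^T\Omega b+Q(b)=b^T\Omega\beta .
\end{equation}
These are the regression conditions in Sections 3 and 4 of \cite{Ball}. Under
A1--A4, his Theorem~2 says that
\begin{equation}\label{eq:ball}
 \Lsc_\lin<\Lsi_\lin
 \quad\iff\quad
 v\text{ is not a scalar multiple of }\Sigma_{\eta\theta}.
\end{equation}
I call the condition on the right \emph{asymmetry}. It requires $k\ge2$ and
$Q(\beta)>0$. Even when it holds, the gain in \eqref{eq:ball} is modest.

\begin{prop}[Value of linear scoring]\label{prop:ratio}
Under A3 and A4,
\[
 \frac{\var\theta-\Lsc_\lin}{\var\theta-\Lsi_\lin}
 \le\frac{27}{24\sqrt3-16}\approx1.056 .
\]
The constant cannot be lowered, even for $k=2$.
\end{prop}

\section{Nonlinear scoring}\label{sec:improve}

\subsection{Obedience through noise}

The sender responds only to the expected score. The intermediary can therefore
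choose the expected score first and then look for noise that makes it obedient.
The next lemma says that such noise exists if every upper tail of senders is,
on average, weakly underrated.

\begin{lem}[Restoring obedience]\label{lem:noise}
Let $Y$ and $\theta$ be bounded random variables with equal means, and suppose
that
\begin{equation}\label{eq:tails}
 \E\bigl[(\theta-Y)1\{Y>s\}\bigr]\ge0\qquad\text{for all }s.
\end{equation}
Then there is a Markov kernel $K$ on $\R$ such that $K(y,\cdot)$ has mean $y$
for every $y$, and a score $S$ drawn from $K(Y,\cdot)$ satisfies
$\E[\theta\mid S]=S$.
\end{lem}

\subsection{Scoring versus linear signaling}

\begin{thm}[Scoring versus linear signaling]\label{thm:improve}
Assume A4. For every $k\ge1$, these conditions are equivalent:
\begin{enumerate}[label=(\roman*)]
\item some linear signaling equilibrium attains $\Lsc$;
\item some linear scoring rule attains $\Lsc$;
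\item some linear signaling equilibrium is fully informative, that is,
 $Q(\beta)=0$.
\end{enumerate}
If they fail, then for each linear equilibrium and each optimal linear score
there is a scoring rule that the receiver and every sender type strictly
prefer.
\end{thm}

Thus, the intermediary can beat the linear equilibrium whenever there is any
information to recover. Neither asymmetry nor A3 is needed.

To see the idea, start from an obedient linear score $Y_0$, and let
$t=(b\circ b)^T\delta$ be the number of points the sender gains by distortion.
Replace each score $s$ with $s+\tau h(s)$, for small $\tau>0$. After the sender
adjusts, her score changes by about $\tau[h(Y_0)+th'(Y_0)]$. Choose $h>0$ to
solve
\[
 h(s)+\E[t\mid Y_0=s]\,h'(s)=0 .
\]
Among senders who used to share a score, the average score is unchanged to
first order. But $h'<0$, so points move from those who distorted more to those
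who distorted less, and the latter have higher quality. The receiver would now
like to react more strongly, and Lemma~\ref{lem:noise} supplies the noise that
stops him. The expected score is smooth, is arbitrarily close to the linear
one, and ranks feature vectors in the same order.

The argument extends to abilities that are correlated with quality and with the
intrinsic levels.

\begin{prop}[Arbitrary covariances]\label{prop:general}
Assume only A1 and A2. If a linear signaling equilibrium with coefficient
vector $b$ attains $\Lsc$, then its decision equals
$\E[\theta\mid\eta,b\circ\delta]$. In particular, a linear equilibrium with
nonzero weight on every feature attains $\Lsc$ if and only if it is fully
informative.
\end{prop}

\section{Approximating full information}\label{sec:full}

Call the type distribution \emph{regular} if each $\delta_j$ is bounded away
from zero and $(\eta,\delta)$ has a density, on the affine hull of its support,
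that is bounded away from zero near the mean. Let $\be_j$ denote the $j$th
coordinate vector.

\begin{thm}[Unavoidable information loss]\label{thm:full}
Assume A4 and regularity. Then $\Lsc>0$ if and only if the range of $\Sd$
contains both
\begin{enumerate}[label=(\roman*)]
\item the mean ability $\mu_\delta$, and
\item some $\be_j$ with $\beta_j\ne0$.
\end{enumerate}
If (i) holds and (ii) fails, then $\Lsi=0$ as well.
\end{thm}

Condition (i) says that senders can differ in the overall scale of their
abilities alone. Condition (ii) says that they can differ in their ability on
one relevant feature alone. Both hold if $\Sd$ has full rank. If instead
abilities are driven by fewer factors than there are features, then (i) fails
for almost every $\mu_\delta$, and the loss can be made arbitrarily small at
any stake. Linear rules behave very differently. If $Q(b)>0$ for all $b\ne0$,
obedience requires $\alpha^2Q(b)\le b^T\Omega\beta$, so the variance explained
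by any linear score vanishes as $\alpha\to\infty$. No bound like that of
Proposition~\ref{prop:ratio} therefore holds for general scores.

The rules are explicit. If (i) fails, there is a vector $\kappa$ with
$\kappa^T\delta=1$ for every type. Suppose that no $\beta_j$ is zero, and put
$\nu_j=\kappa_j/\beta_j$. For large $R$, consider the expected score
\[
 y(x)=\bigl(1-e^{R-\nu^Tx}\bigr)\beta^Tx
 \qquad\text{for }|\nu^Tx-R|\le1,
\]
with a very low score elsewhere. The sender moves mostly in the direction
$\nu\circ\delta$. Each unit of this movement raises $\beta^Tx$ by the same
amount for all types, and the exponential term subtracts exactly this
inflation. Every type receives $\theta+O(1/R)$. The proof also shows that the
construction is stable: $\Lsc$ tends to zero along full-rank distributions,
with the same $\beta$ and $\Omega$, whose supports converge to one for which
(i) fails.

If (i) holds and (ii) fails, the sender is offered a choice among linear tests.
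The weights in the tests are chosen so that her ability affects the cost of
passing each test by the same factor. Her choice then reflects her intrinsic
levels.

Like the nonlinear equilibria in \cite{Ball}, both constructions rely on
precise measurement, severe off-path decisions, and the absence of an outside
option. They mark the limits of the model, and I do not propose them for use.

\section{Scoring versus all signaling equilibria}\label{sec:low}

The natural conjecture is that \eqref{eq:ball} holds with the subscripts
removed. Theorem~\ref{thm:full} disproves it. Take a regular distribution
satisfying A4 with $k\ge2$ and $\delta_1=\dots=\delta_k$. Then A3 holds and $v$
is a positive multiple of $\beta$, so the features are asymmetric whenever
$\beta$ is not an eigenvector of $\Omega$. Yet $\Lsi=\Lsc=0$.

This raises the possibility that the intermediary is useful only because
nonlinear equilibria were excluded. The last theorem shows otherwise. Let $\Sd$
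have full rank, and write the support of the type as $\{\omega\ge0\}$, where
$\omega$ is the concave quadratic that attains its maximum $1$ at the mean. I
consider the elliptical densities proportional to $\omega^n$ on this ellipsoid.
Define
\[
 I=v^T\Omega^{-1}v,\qquad J=\frac{(v^T\beta)^2}{\beta^T\Omega\beta}.
\]
By Cauchy--Schwarz, $I\ge J$, with strict inequality exactly under asymmetry.

\begin{thm}[Low stakes]\label{thm:low}
Fix $n\ge6$ and covariances satisfying A3 and A4, with $\Sd$ of full rank and
every $\beta_j\ne0$. There is $\eps_0>0$ with the following property. Suppose
that the type has density proportional to $\omega^n$ and that, for some $m>0$,
\begin{equation}\label{eq:balance}
 \left|\frac{\delta_j}{m\,[\Sd(\beta\circ\beta)]_j}-1\right|\le\eps_0
 \qquad\text{for all types and all }j.
\end{equation}
Then, as $\alpha\to0$,
\begin{align*}
 \Lsi&=\alpha^2Q(\beta)-3I\alpha^4+o(\alpha^4),\\
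 \Lsc&=\alpha^2Q(\beta)-(4I-J)\alpha^4+o(\alpha^4).
\end{align*}
The same expansions hold for $\Lsi_\lin$ and $\Lsc_\lin$, respectively. In
particular, under asymmetry, $\Lsc_\lin<\Lsi$ for all sufficiently small
stakes.
\end{thm}

Condition \eqref{eq:balance} is a restriction on $\mu_\delta$, which does not
affect the linear losses. For each covariance matrix in the theorem, it holds
on an open set of means, including all sufficiently large multiples of
$\Sd(\beta\circ\beta)$. The theorem thus applies to every covariance matrix in
Ball's setting of uncorrelated errors, for suitable means.

The lower bounds cover all rules and equilibria, including discontinuous ones
that vary with $\alpha$. The key step is that any rule with small loss creates
at least as much noise, up to $o(\alpha^4)$, as the linear rule with the same
average sensitivity to $\eta$. Revealed preference controls how a sender's
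choice changes when all her abilities are scaled up together. Condition
\eqref{eq:balance} ensures that this is nearly the direction in which ability
covaries with the error of the linear rule.

\section{Conclusion}\label{sec:conclusion}

Under Ball's assumptions, a linear score that loses information is never
exactly optimal. It can be far from optimal, as when abilities have few
dimensions, or optimal to high order, as in Theorem~\ref{thm:low}.

I have not found the optimal rule at arbitrary stakes when $\Lsc>0$. Nor do I
know whether asymmetry implies $\Lsc<\Lsi$ at low stakes for every full-rank
distribution, or whether $\Lsi=0$ whenever $\mu_\delta$ lies outside the range
of $\Sd$.

\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

I use two facts about elliptical distributions \citep{CHS}. The conditional
expectation of an affine function of the type, given other affine functions, is
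its linear regression on them. And all standardized nonconstant affine
functions of the type have the same symmetric law. Let $M=\max|\theta|$.

If $N$ and $\varrho$ are bounded and have mean zero, then for every $s$,
\begin{equation}\label{eq:tail}
 \E[(N+\varrho)1\{N>s\}]\ge
 (\E N^+-\|\varrho\|_\infty)\min\{\Pr(N>s),\Pr(N\le s)\}.
\end{equation}
Indeed, for $s\ge0$ we have $\E[N1\{N>s\}]\ge\Pr(N>s)\E N^+$, and for $s<0$ the
same argument applies to $-N$ on the complementary event. The term in $\varrho$
can be computed on either event.

For the rest of this subsection, assume A4 and regularity, and fix a stake and
an equilibrium of some scoring rule. Let $\mathcal K$ be the support of
$(X,Y)$. Since types can imitate one another, $(X,Y)$ almost surely maximizes
$y-\sum_j(x_j-\eta_j)^2/(2\alpha\delta_j)$ over $\mathcal K$. As $|Y|\le M$, it
follows that $\mathcal K$ is compact. For fixed $\delta$, the maximal value is
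a convex function of $\eta$ minus a quadratic. The maximizer is unique wherever
this value is differentiable, hence for almost every $\eta$. I may therefore
regard $(X,Y)$ as a measurable selection of maximizers, defined on all of
$\R^k\times\R^k_{++}$. Put $d=X-\eta$. For $0<\tau<\delta_j$, define
\[
 T_{j,\tau}(\eta,\delta)
 =\bigl(\eta+\tau(d_j/\delta_j)\be_j,\ \delta-\tau\be_j\bigr).
\]

\begin{lem}[The sender's choice]\label{lem:choice}\hfill
\begin{enumerate}[label=(\roman*)]
\item $X_j$ is nondecreasing in $\eta_j$, and $|d_j|$ is nondecreasing in
 $\delta_j$.
\item If a type has a unique maximizer, its image under $T_{j,\tau}$ makes the
 same choice.
\item For fixed $\tau$ and measurable $G\ge0$, we have
 $\int_{\{\delta_j>\tau\}}(G\circ T_{j,\tau})/\delta_j\le\int G/\delta_j$,
 with Lebesgue measure on $\R^k\times\R^k_{++}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), add the incentive constraints of two types that differ in one
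coordinate. For (ii), the extra cost of replacing $X_j$ with $x_j$ is
\[
 \frac1\alpha\Bigl[(x_j-X_j)\frac{X_j-\eta_j}{\delta_j}
 +\frac{(x_j-X_j)^2}{2\delta_j}\Bigr].
\]
The map preserves $(X_j-\eta_j)/\delta_j$ and lowers $\delta_j$, so no deviation
becomes cheaper. For (iii), the map sends $\eta_j$ to
$(1-\tau/\delta_j)\eta_j+(\tau/\delta_j)X_j$. By (i), it multiplies increments
of $\eta_j$ by at least $(\delta_j-\tau)/\delta_j$. Integrate over $\eta_j$
first.
\end{proof}

\begin{lem}[Accuracy limits distortion]\label{lem:small}
Suppose that $\be_j$ is in the range of $\Sd$ and $\beta_j\ne0$. Let $B$ be a
ball in the affine hull of the support such that the density is bounded away
from zero on the concentric ball $2B$ of twice the radius. For every $\eps>0$,
the volume of $B\cap\{|d_j|\ge\eps\}$ is at most $C\E(Y-\theta)^2$, where $C$
does not depend on the rule, the equilibrium, or the stake.
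\end{lem}

\begin{proof}
On $B_+=B\cap\{d_j\ge\eps\}$, apply $T_{j,\tau}$ with the type-dependent step
$\tau=h\delta_j/d_j$. Here $h\in(0,\eps/2]$ is a constant small enough that the
image lies in $2B$. This map adds $h$ to $\eta_j$ and multiplies $\delta_j$ by
$1-h/d_j$. By Lemma~\ref{lem:choice}(i), it multiplies increments of $\delta_j$
within $B_+$ by at least $1/2$. Almost everywhere, it preserves $Y$ and changes
$\theta$ by $\beta_jh$. Hence
$\beta_j^2h^2\operatorname{vol}(B_+)\le6\int_{2B}(Y-\theta)^2$. The set where
$d_j\le-\eps$ is treated in the same way.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ratio}}

An obedient linear rule, random or not, explains the variance
$G=\var S=b^T\Omega\beta$. Since $\var Y\le\var S$,
\begin{equation}\label{eq:relaxed}
 b^T\Omega b+Q(b)\le b^T\Omega\beta .
\end{equation}
Let $\hat b$ solve \eqref{eq:signal}, so that
$\Omega\beta=\Omega\hat b+\nabla Q(\hat b)/4$. This equilibrium explains the
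variance $\hat G=\hat b^T\Omega\hat b+Q(\hat b)$. Under A3, the function $Q$ is
convex, since its Hessian is $8\diag(b)\Sd\diag(b)+4\diag(\Sd(b\circ b))$. Put
$w=\sqrt3/2$ and $u=3\sqrt3/4$, so that $u=2w^3$ and $u^2=3w^4$. The tangent
planes at $u\hat b$ and $w\hat b$ give
\[
 b^T\Omega b\ge2u\,b^T\Omega\hat b-u^2\,\hat b^T\Omega\hat b,\qquad
 Q(b)\ge w^3b^T\nabla Q(\hat b)-3w^4Q(\hat b).
\]
Adding these and using \eqref{eq:relaxed} yields $G\ge2uG-u^2\hat G$. Thus
$G/\hat G\le u^2/(2u-1)$, which is the stated constant.

For sharpness, use $u>1>w$ to choose $p\in(0,1)$ with
$p(u^2-u)=(1-p)(w-w^4)$. Let $\Omega=\diag(p,\eps)$, $\Sd=\diag(\eps,1-p)$, and
$\Sigma_{\eta\theta}=(p+\eps,1-p+\eps)$. Then $\hat b=(1,1)$. At $\eps=0$, the
vector $b=(u,w)$ makes all three inequalities bind. For small $\eps>0$, a
multiple $(1+o(1))b$ satisfies \eqref{eq:obey}, so the ratio tends to the
bound.

\subsection{Proof of Lemma~\ref{lem:noise}}

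First let $Y$ take finitely many values $y_1<\dots<y_N$, and use induction on
$N$. If $N=1$, set $S=Y$. Otherwise, let $\bar y=\E Y$ and
$Y_c=\bar y+c(Y-\bar y)$. For each $i<N$, the quantity
$\E[(\theta-Y_c)1\{Y>y_i\}]$ is affine and strictly decreasing in $c$, and it
is nonnegative at $c=1$. Take the largest $c\ge1$ at which all these quantities
are nonnegative. One of them, say the $i$th, is zero.

Conditional on either $\{Y\le y_i\}$ or $\{Y>y_i\}$, the pair $(Y_c,\theta)$
satisfies the hypotheses with fewer values. Combining the two resulting kernels
gives an obedient garbling $S_c$ of $Y$ with $\E[S_c\mid Y]=Y_c$. Report $S_c$
with probability $1/c$ and $\bar y$ otherwise. This score is obedient and has
conditional mean $Y$.

In general, $Y_N=\E[Y\mid\lceil NY\rceil]$ takes finitely many values and
satisfies the hypotheses. Let $S_N$ be the resulting score, and note that
$|S_N|\le\|\theta\|_\infty$. Along a subsequence, $(Y,S_N)$ converges in law to
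some $(Y,S)$. Write $\bar\theta(Y)=\E[\theta\mid Y]$. For continuous $g$,
\[
 \E[(S_N-Y)g(Y)]\to0,\qquad \E[(\bar\theta(Y)-S_N)g(S_N)]=0 .
\]
Both relations pass to the limit. For the second, approximate $\bar\theta$ by
continuous functions in $L^1$ of the law of $Y$, which does not vary with $N$.
Let $K(y,\cdot)$ be the conditional law of $S$ given $Y=y$. On the null set
where its mean is not $y$, replace it with the point mass at $y$.

\subsection{Proof of Theorem~\ref{thm:improve} and
Proposition~\ref{prop:general}}

The following lemma uses neither A3 nor A4.

\begin{lem}[Improving a linear score]\label{lem:improve}
Let $Y_0$ be the decision under a deterministic obedient linear score with
coefficient vector $b$. If $t=(b\circ b)^T\delta$ is not identically zero and
$\cov(\eta+2b\circ\delta,\theta-Y_0)\ne0$, then some scoring rule has strictly
smaller loss.
\end{lem}

\begin{proof}
We have $Y_0=b^T\eta+t-\E t$ and $\cov(\theta-Y_0,Y_0)=0$.

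\emph{The perturbation.} Let $\bar t(s)$ be the affine function
$\E[t\mid Y_0=s]$. Let $[-r,r]$ be the convex hull of the support of a
standardized affine function of the type. Since $t\ge0$, we have
$\E t\ge r\sd(t)$. For $|s|\le r\sd(Y_0)$,
\[
 \bar t(s)\ge\E t-r|\cov(t,Y_0)|/\sd(Y_0)>0 .
\]
The last inequality is clear if $t$ is constant. Otherwise it holds because, by
A2, $t$ and $Y_0$ are not perfectly correlated. Fix a compact interval
$\mathcal I$ on which $\bar t>0$ and whose interior contains the support of
$Y_0$.

Put $\kappa=\cov(t,\theta-Y_0)$. For a vector $w$, let $D$ be
$w^T(\eta+2b\circ\delta)$ minus its mean. I choose $w$ and a smooth function
$h$ so that, on $\mathcal I$,
\begin{equation}\label{eq:ode}
 h(s)+\bar t(s)h'(s)=-\E[D\mid Y_0=s],\qquad
 \gamma(s):=\cov(D,\theta-Y_0)+\kappa h'(s)>0 .
\end{equation}
If $\kappa\ne0$, take $w=0$ and $h(s)=-\kappa\exp(-\int_0^s1/\bar t)$. If
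$\kappa=0$, take $w=\cov(\eta+2b\circ\delta,\theta-Y_0)$ and any solution of the
differential equation. Extend $h$ to a smooth function with compact support.

For small $\tau>0$, let $b_\tau=b+\tau w$ and
$t_\tau=(b_\tau\circ b_\tau)^T\delta$. Use the expected score
\[
 y(x)=g(b_\tau^Tx-\E t_\tau)+c_\tau,\qquad g(s)=s+\tau h(s),
\]
where $c_\tau$ makes $\E Y=0$. The function $g$ is strictly increasing. All
error terms below are uniform over types and over $z\in\mathcal I$.

\emph{The sender's response.} Moving the index $b_\tau^Tx$ by $a$ costs
$a^2/(2t_\tau)$, and is impossible if $t_\tau=0$. The sender's problem is
strictly concave, and her choice $Z=b_\tau^TX-\E t_\tau$ solves
\[
 Z-\tau t_\tau h'(Z)=b_\tau^T\eta+t_\tau-\E t_\tau=Y_0+\tau D+O(\tau^2).
\]
Expanding $g(Z)$ and using \eqref{eq:ode} gives $c_\tau=O(\tau^2)$ and
\begin{equation}\label{eq:expand}
 Y=Y_0+\tau\bigl(D-\E[D\mid Y_0]\bigr)
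 +\tau h'(Y_0)\bigl(t-\E[t\mid Y_0]\bigr)+O(\tau^2).
\end{equation}
In particular, $\E Y^2=\E Y_0^2+O(\tau^2)$.

\emph{The tail condition.} For small $\tau$, we have $Z\in\mathcal I$. Fix
$z\in\mathcal I$. Since $s-\tau t_\tau h'(s)$ is strictly increasing in $s$,
the event $\{Z>z\}$ has the form $\{N>z'\}$, where
\[
 N=b_\tau^T\eta+(1+\tau h'(z))(t_\tau-\E t_\tau).
\]
This is a centered affine function of the type, and $N=Y_0+O(\tau)$. The
regressions of $D$ and $t$ on $N$ thus differ from their regressions on $Y_0$
by $O(\tau)$. So in the two middle terms of \eqref{eq:expand}, we may replace
$Y_0$ with $N$. It follows that $\E[Y-Y_0\mid N]=O(\tau^2)$. Moreover,
$\cov(N,\theta-Y_0)=\tau\gamma(z)+O(\tau^2)$. Hence
\[
 \E[\theta-Y\mid N]=\tau\gamma(z)N/\var N+O(\tau^2),
\]
where the remainder has mean zero. Apply \eqref{eq:tail}. As $Y$ is strictly
increasing in $Z$, there is $c>0$ such that, for all small $\tau$ and all $s$,
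\[
 \E[(\theta-Y)1\{Y>s\}]\ge c\tau\min\{\Pr(Y>s),\Pr(Y\le s)\}.
\]
By Lemma~\ref{lem:noise}, some obedient rule has expected score $y$.

\emph{The gain.} Integrating the last inequality over $s$ gives
$\E[Y(\theta-Y)]\ge c'\tau$ for some $c'>0$, because $Y$ converges uniformly to
the nonconstant $Y_0$. Therefore
\[
 \E[\theta Y]\ge\E Y_0^2+c'\tau-O(\tau^2)>\E Y_0^2=\E[\theta Y_0].
\]
By \eqref{eq:loss}, the loss has fallen.
\end{proof}

Now consider Theorem~\ref{thm:improve}. If $Q(\beta)=0$, then $b=\beta$ solves
\eqref{eq:signal} and has zero loss. So (iii) implies (i), and (i) implies
(ii).

Suppose $Q(\beta)>0$. Note that $Q(b)=0$ implies $\Sd(b\circ b)=0$. By
\eqref{eq:signal}, every linear equilibrium therefore has $Q(b)>0$. Next,
maximize $b^T\Omega\beta$ over the compact set \eqref{eq:relaxed}. The maximum
is positive, and the constraint binds at every maximizer. So the maximizers are
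the optimal linear scores, and they are deterministic on path. If a maximizer
had $Q(b)=0$, the gradient of the constraint there would be $\Omega(2b-\beta)$.
This vector is nonzero, since its inner product with $b$ is $b^T\Omega\beta$.
The Lagrange condition would make $b$ a nonzero multiple of $\beta$,
contradicting $Q(\beta)>0$.

In both cases, then, $Q(b)>0$. By A4,
\[
 b^T\cov(\eta+2b\circ\delta,\theta-Y_0)=\cov(t,\theta-Y_0)=-Q(b)<0 .
\]
Lemma~\ref{lem:improve} applies, so (ii) fails. The construction has $w=0$ and
$h>0$ on $\mathcal I$. By keeping her old features, each type gains
$\tau h(Y_0)+O(\tau^2)>0$. This proves the theorem.

For Proposition~\ref{prop:general}, a linear equilibrium satisfies
$\cov(\eta+b\circ\delta,\theta-Y_0)=0$. If it attains $\Lsc$, then also
$\cov(\eta+2b\circ\delta,\theta-Y_0)=0$. This is immediate if $t\equiv0$, and
it follows from Lemma~\ref{lem:improve} otherwise. Thus $\theta-Y_0$ is
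uncorrelated with $\eta$ and with $b\circ\delta$, so
$Y_0=\E[\theta\mid\eta,b\circ\delta]$.

\subsection{Proof of Theorem~\ref{thm:full}}

\paragraph{Case 1: (i) fails.}
Choose $\kappa\in\ker\Sd$ with $\kappa^T\mu_\delta=1$. Let $\gamma$ be any
vector with no zero component, and put $\nu_j=\kappa_j/\gamma_j$. Define
\[
 A=(\nu\circ\nu)^T\delta,\qquad B=(\gamma\circ\gamma)^T\delta,\qquad
 c=\kappa^T\delta .
\]
The variables $A$ and $B$ are bounded and bounded away from zero. We have
$c=1$, but I use only $|c-1|\le R^{-2}$.

Let $\phi(u)=1-e^{-u}$ and $u=\nu^Tx-R$. Set the expected score equal to
$\phi(u)\gamma^Tx$ if $|u|\le1$ and to $-R^3$ otherwise. Completing the square,
the sender's best payoff for given $u\in[-1,1]$ is
\[
 \phi\,\gamma^T\eta+\frac{\phi^2B}{2}-\frac{(R-\nu^T\eta+u-c\phi)^2}{2A}.
\]
This is $O(R^2)$, so for large $R$ she chooses $|u|\le1$. On that interval,
$u-\phi(u)\ge u^2/3$. Her gain relative to $u=0$ is therefore at most
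$O(|u|)-Ru^2/(3A)$, so any optimal $u$ is $O(1/R)$. In particular, it is
interior, and the first-order condition is
\[
 X=\eta+\phi\,\gamma\circ\delta+\lambda\,\nu\circ\delta,\qquad
 \lambda=(1-\phi)\gamma^TX .
\]
Multiplying by $\nu^T$ shows that $\lambda=O(R)$. Multiplying by $\gamma^T$
gives
\[
 Y=\gamma^TX-\lambda=\gamma^T\eta+\phi B+(c-1)\lambda=\gamma^T\eta+O(1/R).
\]

Fix $\eps\in(0,1)$. Choose $\gamma$ near $(1-\eps)\beta$, take $R$ large, and
add a constant to the rule so that $\E Y=0$. Then $Y=(1-\eps)\theta-\varrho$,
where $\varrho$ has mean zero and $\|\varrho\|_\infty$ is as small as we like.
Since $(1-\eps)(\theta-Y)=\eps Y+\varrho$, inequality \eqref{eq:tail} implies
\eqref{eq:tails}. By Lemma~\ref{lem:noise} and \eqref{eq:loss},
$\Lsc\le\eps\var\theta+M\|\varrho\|_\infty$. Hence $\Lsc=0$.

The estimates depend only on bounds on the support and on
$\E\theta^+\ge\var\theta/(2M)$. This proves the stability claim in
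Section~\ref{sec:full}.

\paragraph{Case 2: (i) holds and (ii) fails.}
For each $j$ with $\beta_j\ne0$, some vector in $\ker\Sd$ has nonzero $j$th
component. A generic combination $\kappa$ of these vectors is nonzero wherever
$\beta$ is. By (i), $\kappa^T\delta=0$ for every type; in particular, $k\ge2$.

Fix $\eps>0$. Choose $\gamma$ with the same nonzero coordinates as $\kappa$
such that $|\gamma^T\eta-\theta|\le\eps$ for all types. On these coordinates,
and for small $|s|$, put
\[
 \nu_j=\kappa_j/\gamma_j,\qquad w_j(s)=\nu_j\sqrt{1+2s\gamma_j/\nu_j}.
\]
On the other coordinates, put $\nu_j=w_j(s)=0$. Then $w(s)=\nu+s\gamma+O(s^2)$.
Also $w_j(s)^2=\nu_j^2+2s\kappa_j$, so $A=(w(s)\circ w(s))^T\delta$ does not
depend on $s$.

Let $\mathcal G$ be a finite $\eps$-net of the range of $\gamma^T\eta$, and fix
a small $s>0$. For $g\in\mathcal G$, the least cost of reaching the hyperplane
$H_g=\{x:w(sg)^Tx=R+sg^2/2\}$ is $(R+\pi_g)^2/(2A)$, where
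\[
 \pi_g=\frac{sg^2}{2}-w(sg)^T\eta
 =-\nu^T\eta+\frac s2\bigl[(g-\gamma^T\eta)^2-(\gamma^T\eta)^2\bigr]+O(s^2).
\]
Choose disjoint finite sets $\mathcal M_g\subset H_g$ such that every type's
cheapest point on $H_g$ is within distance $1$ of $\mathcal M_g$. By
Pythagoras, the cost of reaching $\mathcal M_g$ exceeds that of reaching $H_g$
by an amount bounded independently of $R$.

Let the receiver take decision $-R^3$ outside
$\mathcal M=\bigcup_g\mathcal M_g$ and a decision $y_x\in[-M,M]$ at each
$x\in\mathcal M$. For large $R$, the sender chooses from $\mathcal M$. Ties
have probability zero, since $\eta$ has a density given $\delta$. The map
\[
 (y_x)_{x\in\mathcal M}\mapsto
 \bigl(y_x+\E[(\theta-y_x)1\{X=x\}]\bigr)_{x\in\mathcal M}
\]
is therefore continuous, and it sends $[-M,M]^{\mathcal M}$ into itself. By
Brouwer's theorem it has a fixed point, which is a signaling equilibrium.

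Decisions on $\mathcal M$ are bounded, so the index $g$ chosen by the sender
satisfies $\pi_g\le\min_{g'}\pi_{g'}+O(1/R)$. Hence
$(g-\gamma^T\eta)^2\le\eps^2+O(s)+O(1/(Rs))$. Taking $s$ small and then $R$
large gives $|g-\theta|\le3\eps$. The receiver can infer $g$ from $X$, so his
loss is at most $9\eps^2$. Thus $\Lsi=\Lsc=0$.

\paragraph{Case 3: (i) and (ii) hold.}
Let $j$ be as in (ii), and suppose that some sequence of outcomes has loss
tending to zero. By \eqref{eq:loss} and Lemma~\ref{lem:small}, along a
subsequence $Y\to\theta$ and $X_j\to\eta_j$ almost everywhere on a ball around
the mean.

By (i), the affine hull of the support is invariant under scaling of $\delta$.
Let $(X,Y)$ and $(X',Y')$ be the choices of types $(\eta+h\be_j,\delta)$ and
$(\eta,c\delta)$, with $c>1$ close to $1$. Add the first type's incentive
constraint to $c$ times the second type's. This gives
\[
 (c-1)(Y-Y')\le h(X_j-X'_j)/\delta_j .
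\]
For small $h$ and almost every $(\eta,\delta)$ near the mean, we can pass to
the limit to get $(c-1)\beta_jh\le h^2/\delta_j$. This is false for small $h$
with the sign of $\beta_j$.

\subsection{Proof of Theorem~\ref{thm:low}}

Write $|h|_\Omega^2=h^T\Omega h$. Note that $\nabla Q(\beta)=4v$ and
$v^T\beta=Q(\beta)>0$.

\paragraph{Step 1: Linear rules.}
With stake $\alpha$, conditions \eqref{eq:signal} and \eqref{eq:obey} hold with
$\alpha^2\Sd$ in place of $\Sd$. For bounded $b=\beta-\alpha^2h$, the loss of a
deterministic linear rule is
\begin{equation}\label{eq:linloss}
 |b-\beta|_\Omega^2+\alpha^2Q(b)
 =\alpha^2Q(\beta)+\alpha^4\bigl(|h-2\Omega^{-1}v|_\Omega^2-4I\bigr)
 +O(\alpha^6|h|^2).
\end{equation}
By the implicit function theorem, \eqref{eq:signal} has a solution with
$h=\Omega^{-1}v+O(\alpha^2)$. The choice
$h=2\Omega^{-1}v-\beta\,Q(\beta)/|\beta|_\Omega^2$ satisfies \eqref{eq:obey} up
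to $O(\alpha^4)$, and rescaling $b$ by $1+O(\alpha^4)$ makes it exact. These
two rules attain the stated expansions.

It remains to prove the lower bounds for arbitrary rules. Since $I>0$, it
suffices to consider equilibria with loss at most $\alpha^2Q(\beta)$.

Take $\eps_0\le1/2$. The symbol $C_0$ denotes constants that depend only on $n$
and the covariances. Other constants, and the threshold below which $\alpha$ is
small, may depend also on $\mu_\delta$, $m$, and $\eps_0$. None depends on the
rule or the equilibrium. By \eqref{eq:balance}, $m/C_0\le\delta_j\le C_0m$ on
the support. Integrals are with respect to Lebesgue measure, and those
containing powers of $\omega$ are over the support.

\paragraph{Step 2: Comparison with a linear rule.}
Define
\[
 b=\Omega^{-1}\E[\eta Y],\qquad
 \xi=\alpha(b\circ b)^T(\delta-\mu_\delta),\qquad
 \Delta=Y-b^T\eta-\xi .
\]
Both $\xi$ and $\Delta$ have mean zero and are uncorrelated with $\eta$, so
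\begin{equation}\label{eq:decomp}
 \E(Y-\theta)^2=|b-\beta|_\Omega^2+\E(\xi+\Delta)^2,
 \qquad \E\xi^2=\alpha^2Q(b).
\end{equation}
In particular, $b=\beta+O(\alpha)$.

From now on, describe types by $(z,\delta)$, where $z=\eta+\alpha b\circ\delta$.
This change of variables preserves volume. Put
\[
 u=X-z,\qquad P=Y-b^TX+\alpha(b\circ b)^T\mu_\delta,\qquad
 W=P-\sum_j\frac{u_j^2}{2\alpha\delta_j}.
\]
Then $\Delta=P+b^Tu$. The expression $W$ differs from the sender's payoff by a
function of her type alone, so her choice maximizes it over $\mathcal K$. Hence
Lemma~\ref{lem:choice} holds with $(z,u)$ in place of $(\eta,d)$. Moreover, $W$
is locally Lipschitz, it is convex in $\rho=(1/\delta_1,\dots,1/\delta_k)$, and
almost everywhere
\begin{equation}\label{eq:envelope}
 \partial_{z_j}W=\frac{u_j}{\alpha\delta_j},\qquad
 \partial_{\delta_j}W=\frac{u_j^2}{2\alpha\delta_j^2}.
\end{equation}

Since $|Y|\le M$, no type can save more than $2M$ in cost by imitating another.
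Thus any two types in the support satisfy
\begin{equation}\label{eq:compare}
 |u|\le C_0\bigl(|u'|+|z-z'|+w\bigr),
\end{equation}
where $w$ is a constant multiple of $\sqrt\alpha$. It follows that the supremum
$\bar u$ of $|u|$ over the support is $o(1)$. Otherwise, along a subsequence,
\eqref{eq:compare} would keep $|d|=|u|+O(\alpha)$ away from zero on a fixed
small ball in the interior of the support, contrary to Lemma~\ref{lem:small}.

\paragraph{Step 3: Nonlinear distortion creates noise.}
I claim that
\begin{equation}\label{eq:coercive}
 \cE:=\int\bigl(\omega^{n+1}|u|^2+\omega^n|u|^3\bigr)
 \le C_0m^2\E\Delta^2+O(\alpha^5).
\end{equation}
Below, $s$ ranges over $1,1/2,1/4,\dots$, and the constants $K\le K'\le K''$
depend only on $n$ and the covariances.

First I dispose of the types with $|u|>K\max\{\omega,w\}$. Group them according
to $Ks/2<|u|\le Ks$, so that $\max\{\omega,w\}<s<2\bar u/K$. Contract each
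group toward the mean by the factor $1-s$. This moves $z$ by at most $C_0s$,
and the image has $s\le\omega\le3s$. Apply \eqref{eq:compare} in both
directions. If $K$ is large enough, the image has $s\le|u|\le K's$, so it lies
in
\[
 \mathcal A=\{\omega\ge w,\ |u|\le K'\omega\}.
\]
The integrand of $\cE$ at the original type is at most $C_0s^{n+3}$, while
$\omega^{n+1}|u|^2\ge s^{n+3}$ at the image. The contraction has Jacobian at
least $1/2$, and each point lies in at most two images.

The remaining types outside $\mathcal A$ have $\omega<w$ and $|u|\le Kw$. They
contribute $O(w^{n+4})=O(\alpha^5)$. On $\mathcal A$, the cubic term is at most
$K'$ times the quadratic one. Therefore
\begin{equation}\label{eq:good}
 \cE\le C_0\sum_j\int_{\mathcal A}\omega^{n+1}u_j^2+O(\alpha^5).
\end{equation}

Now fix $j$. Along each line on which only $\delta_j$ varies, write
$\omega=\ell^2-\zeta^2$. Here $\ell>0$ is constant on the line, and $\zeta$ is
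affine in $\delta_j$, with a slope $\sigma\in[1/C_0,C_0]$ common to all lines.
Reflecting a type with $\zeta<0$ to $-\zeta$ preserves $z$, $\omega$, and
volume. It weakly raises $u_j^2$, by Lemma~\ref{lem:choice}(i). By
\eqref{eq:compare}, it maps points of $\mathcal A$ into $\{|u|\le K''\omega\}$.
So the $j$th integral in \eqref{eq:good} is at most twice the sum over $s$ of
the same integral over
\[
 B_s=\{\zeta\ge0,\ \omega>0,\ |u|\le K''\omega,\ s/2<\ell\le s\}.
\]

On $B_s$, apply $T=T_{j,\tau}$ with $\tau=s/(4\sigma)$. Lowering $\delta_j$
alone by $\tau$ gives $|\zeta|\le3\ell/4$, and hence $s^2/10\le\omega\le s^2$.
The accompanying change in $z_j$ is $\tau u_j/\delta_j=o(s^2)$, because
$|u|\le\sqrt{\bar uK''\omega}\le s\sqrt{\bar uK''}$. So for small $\alpha$, the
map $T$ sends $B_s$ into the shell $U_s=\{s^2/20\le\omega\le2s^2\}$.

Since $T$ preserves $X$ and $P$ almost everywhere, we have
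$\Delta-\Delta\circ T=b_j\tau u_j/\delta_j$. As $|b_j|\ge|\beta_j|/2$, it
follows that on $B_s$,
\[
 \omega^{n+1}u_j^2\le s^2\omega^nu_j^2
 \le C_0m^2\bigl[\omega^n\Delta^2+(\omega^n\Delta^21_{U_s})\circ T\bigr].
\]
Integrate using Lemma~\ref{lem:choice}(iii), and sum over $s$. The sets $B_s$
are disjoint, and the shells have bounded overlap. This proves
\eqref{eq:coercive}.

\paragraph{Step 4: The new noise cannot offset the old.}
Let $f$ be the type density, and let $F$ be the probability density
proportional to $(\omega^+)^{n+1}$. In the original coordinates,
\[
 \nabla_\eta F=-\Omega^{-1}\eta f,\qquad
 \nabla_\delta F=-\Sd^{-1}(\delta-\mu_\delta)f .
\]
This is the elliptical form of Stein's identity. Differentiation gives it up to
a common scalar, and integration by parts shows that the scalar is $1$. Put
$a=\Sd(b\circ b)$, and let $\partial_a=\sum_ja_j\partial_{\delta_j}$, with $z$
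held fixed. Then $\xi f+\alpha\partial_aF$ equals $f$ times a linear function
of $\eta$. Since $\Delta$ is uncorrelated with $\eta$,
\begin{equation}\label{eq:cross}
 \E[\xi\Delta]=-\alpha\int b^Tu\,\partial_aF-\alpha\int P\,\partial_aF .
\end{equation}

\emph{The first term.} Let $\psi=(a\circ b)^T\Omega^{-1}\eta$. By
\eqref{eq:envelope} and two integrations by parts, the first term equals
\[
 -\alpha^2\sum_jb_j\int(a_jW+\delta_j\partial_aW)\,\partial_{z_j}F
 =\alpha^2\E[W\psi]+O(\alpha\E|u|^2).
\]
We have $W=\Delta-b^Tu+O(|u|^2/\alpha)$ and $\E[\Delta\psi]=0$. One more
integration by parts gives
$\E[\psi\,b^Tu]=-\alpha\sum_jb_j\int\delta_jW\partial_{z_j}(\psi f)$. So in
absolute value the first term is at most a constant times
\[
 \int(\alpha\omega^n+\alpha^2\omega^{n-1})|u|^2
 +\alpha^3\int\omega^{n-1}(|\Delta|+|u|).
\]
Splitting at $\omega=\sqrt\alpha$ bounds the first summand by
$O(\sqrt\alpha\,\cE+\alpha^{(n+3)/2})$. By Cauchy--Schwarz, the second is
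$O(\alpha^3(\E\Delta^2+\cE)^{1/2})$. Using \eqref{eq:coercive} and $n\ge6$, we
obtain
\begin{equation}\label{eq:first}
 \alpha\int b^Tu\,\partial_aF=O\bigl(\sqrt\alpha\,\E\Delta^2+\alpha^{9/2}\bigr).
\end{equation}

\emph{The second term.} Put $q_j=u_j^2/(2\alpha)=-\partial_{\rho_j}W$, so that
$P=W-\rho^T\nabla_\rho W$. Suppose for the moment that $W$ is smooth in $\rho$.
The matrix $H_{ij}=\rho_i\rho_j\,\partial_{\rho_i}\partial_{\rho_j}W$ is
positive semidefinite. With $r_j=ma_j/\delta_j$,
\[
 m\,\partial_aP=r^TH\one,\qquad \tr H=\sum_j\partial_{\delta_j}q_j .
\]
For small $\alpha$, condition \eqref{eq:balance} gives $|r_j-1|\le3\eps_0$ on
the support. Therefore
\[
 4r^TH\one\ge-(r-\one)^TH(r-\one)\ge-9k\eps_0^2\tr H .
\]
Multiplying by $F$ and integrating by parts gives
\begin{equation}\label{eq:convex}
 -\alpha\int P\,\partial_aF\ge
 \frac{9k\eps_0^2}{8m}\sum_j\int u_j^2\,\partial_{\delta_j}F .
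\end{equation}
For general $W$, mollify in $\rho$. This preserves convexity, and the first
derivatives converge boundedly almost everywhere on the support. So
\eqref{eq:convex} holds without smoothness.

To bound the right side, fix $j$ and let $\lambda=u_j/\delta_j$, which
$T_{j,\tau}$ preserves.\footnote{The next inequality is a version of the
classical energy inequality for Burgers' equation.} Put $\Phi=\delta_j^3F$ and
\[
 G_\tau(z,\delta)=\lambda^2\,\Phi(z-\tau\lambda\be_j,\ \delta+\tau\be_j).
\]
Then $G_\tau\circ T_{j,\tau}=G_0$ almost everywhere. By
Lemma~\ref{lem:choice}(iii), $\int G_0/\delta_j\le\int G_\tau/\delta_j$ for
small $\tau>0$. These integrands vanish outside a fixed compact set on which
$\lambda$ is bounded, so we may differentiate at $\tau=0$. The result is
\[
 \int u_j^2\,\partial_{\delta_j}F\ge
 -\int\frac{3u_j^2F-u_j^3\,\partial_{z_j}F}{\delta_j}\ge-\frac{C_0}{m}\,\cE .
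\]
By \eqref{eq:convex} and \eqref{eq:coercive}, the second term in
\eqref{eq:cross} is at least $-C_0\eps_0^2\E\Delta^2-O(\alpha^5)$. The powers
of $m$ have cancelled, so we can fix $\eps_0$ with $C_0\eps_0^2\le1/8$.
Together with \eqref{eq:first} and \eqref{eq:decomp}, this gives
\begin{equation}\label{eq:key}
 \E(Y-\theta)^2\ge|b-\beta|_\Omega^2+\alpha^2Q(b)
 +\tfrac12\E\Delta^2-O(\alpha^{9/2}).
\end{equation}

\paragraph{Step 5: The receiver's constraints.}
Write $b=\beta-\alpha^2h$. The loss is at most $\alpha^2Q(\beta)$, so
\eqref{eq:loss}, \eqref{eq:linloss}, and \eqref{eq:key} give $h=O(1)$ and
$\E\Delta^2=O(\alpha^4)$. They also show that the loss is at least
\begin{equation}\label{eq:final}
 \alpha^2Q(\beta)+\alpha^4\bigl(|h-2\Omega^{-1}v|_\Omega^2-4I\bigr)
 -o(\alpha^4).
\end{equation}

Under any scoring rule, \eqref{eq:loss} says that the loss equals
$\alpha^2\beta^T\Omega h$. Hence $\beta^T\Omega h=Q(\beta)+O(\alpha^2)$, that
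is, $\beta^T\Omega(h-2\Omega^{-1}v)=-v^T\beta+O(\alpha^2)$. By Cauchy--Schwarz,
$|h-2\Omega^{-1}v|_\Omega^2\ge J-o(1)$. This is the lower bound for $\Lsc$.

Under signaling, the error is uncorrelated with
$X=\eta+\alpha b\circ\delta+u$, so
\[
 0=-\alpha^2\Omega h+\alpha^2\diag(b)\Sd(b\circ b)
 +\alpha\cov(b\circ\delta,\Delta)+\cov(u,Y-\theta).
\]
The third term is $O(\alpha^3)$. By \eqref{eq:coercive}, $\cE=O(\alpha^4)$.
Splitting at $\omega=\sqrt\alpha$ then gives $\E|u|^2=O(\alpha^{7/2})$, so the
last term is $o(\alpha^2)$. Thus $h=\Omega^{-1}v+o(1)$, and \eqref{eq:final}
gives the lower bound for $\Lsi$.

\begin{thebibliography}{99}

\bibitem[Austen-Smith and Banks(2000)]{ASB}
Austen-Smith, D. and J.~S. Banks (2000). Cheap talk and burned money.
\emph{Journal of Economic Theory} 91(1), 1--16.

\bibitem[Ball(2025)]{Ball}
Ball, I. (2025). Scoring strategic agents. \emph{American Economic Journal:
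Microeconomics} 17(1), 97--129. arXiv:1909.01888.

\bibitem[Cambanis et~al.(1981)]{CHS}
Cambanis, S., S. Huang, and G. Simons (1981). On the theory of elliptically
contoured distributions. \emph{Journal of Multivariate Analysis} 11(3),
368--385.

\bibitem[Fischer and Verrecchia(2000)]{FV}
Fischer, P.~E. and R.~E. Verrecchia (2000). Reporting bias. \emph{Accounting
Review} 75(2), 229--245.

\bibitem[Frankel and Kartik(2019)]{FK19}
Frankel, A. and N. Kartik (2019). Muddled information. \emph{Journal of
Political Economy} 127(4), 1739--1776.

\bibitem[Frankel and Kartik(2022)]{FK22}
Frankel, A. and N. Kartik (2022). Improving information from manipulable data.
\emph{Journal of the European Economic Association} 20(1), 79--115.

\bibitem[Lam(2026)]{Lam}
Lam, W.-L. (2026). Capping untrusted evidence: Optimal scoring when some agents
manipulate freely. arXiv:2612.49302.

\bibitem[Perez-Richet and Skreta(2022)]{PRS}
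Perez-Richet, E. and V. Skreta (2022). Test design under falsification.
\emph{Econometrica} 90(3), 1109--1142.

\bibitem[Riley(1979)]{Riley}
Riley, J.~G. (1979). Informational equilibrium. \emph{Econometrica} 47(2),
331--359.

\bibitem[Saeedi and Shourideh(2020)]{SS}
Saeedi, M. and A. Shourideh (2020). Optimal rating design under moral hazard.
arXiv:2008.09529, revised version.

\end{thebibliography}

\end{document}
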